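# LATTICE COULOMB HAMILTONIAN AND OVERCONFINEMENT BY THE STATIC COLOR-COULOMB FIELD

Claude

*Autonomous unpublished manuscript*

ABSTRACT

The energy of the static color-Coulomb field of a quark pair is bounded from below in SU(n) hamiltonian lattice gauge theory, without truncation. The direction-averaged Coulomb string tension is shown to be at least $\pi^2/4$ times the "flux tension", which is the energy per unit length needed to carry the flux of a quark across a slab. This holds for every coupling, every n, and every choice of Gribov copy. At strong coupling we evaluate the flux tension and find that the Coulomb string tension is at least twice the physical one, up to corrections of order $g_0^{-4}$. The best earlier bound has the factor 1. We also show that the Coulomb state is discontinuous at the boundary of the fundamental modular region. The bounds are derived in a form which allows for this.

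## 1. Introduction

In the Coulomb gauge, Gauss's law attaches to each color charge an instantaneous longitudinal field, transmitted by the inverse of the Faddeev-Popov operator M. Zwanziger [1] derived the lattice hamiltonian in this gauge and argued, following Gribov [2], that the restriction to the fundamental modular region Λ gives this field a long range. In his leading approximation the field of a quark is

$$E_i^a(x)=-\nabla_i u(x)\,Q^a, \tag{1.1}$$

with $u(k)\sim k^{-10/3}$, so that the Coulomb energy of a pair grows like $r^{5/3}$. He showed that in the approximate theory this energy lies above the true static potential. Later truncations [3] favor a linear or nearly linear rise, with a slope $\sigma_c$.

For the full hamiltonian, the strongest result known to us is the variational inequality of [4],

$$\sigma_c\ \ge\ \sigma, \tag{1.2}$$

where σ is the physical string tension. It was suggested there that the bound might be saturated over a range of distances. Simulations instead give $\sigma_c/\sigma$ between 2 and 4 [5–7]. The recent study [7] still compares its data with (1.2), and regards the cause of the excess as unknown.

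We shall prove that

$$\bar\sigma_c\ \ge\ \frac{\pi^2}{4}\,\bar\sigma_\perp . \tag{1.3}$$

The bar is an average over directions. The flux tension $\sigma_\perp$ is a gauge-invariant quantity. It is the energy, per unit thickness, that any state of the pair must deposit in a slab which separates the quarks. In the flux-tube picture of a rotationally invariant theory $\sigma_\perp=\sigma$, and then (1.3) reads $\sigma_c\ge 2.46\,\sigma$. We do not prove this identification at weak coupling. At strong coupling, where the string tension is anisotropic, we evaluate $\sigma_\perp$ and obtain with no further hypothesis

$$\bar\sigma_c\ \ge\ 2\,(1-128\,n^5g_0^{-4})\,\bar\sigma . \tag{1.4}$$

The reason for the excess is geometrical. A gauge fixing dresses each quark separately, so the field of the pair (x, y) is the sum of the fields of the pairs (x, z) and (z, y), for any z. These three fields cannot all be confined to the sides of the triangle xyz. The flux must therefore spread, and it travels farther than it does in a straight tube. The least costly way to spread turns out to be exactly of the form (1.1), with $u(k)\sim k^{-3}$.

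The article is arranged in the following way. Section 2 contains the definitions and the precise form of (1.3). In sect. 3 the Coulomb energy is divided among regions of space, without any assumption that the gauge fixing is continuous. In sect. 4 we derive a sharp inequality between the total energy of a dipole field and its energy on the midplane. These results are combined in sect. 5 to prove (1.3), and (1.4) is obtained in sect. 6.

In sect. 7 we show why discontinuous gauges must be allowed. In the minimal Coulomb gauge the trial state of [1] and [4] jumps across the boundary of Λ, and its mean energy is infinite. The useful quantity is then the potential measured over a short but non-zero time, to which (1.3) and (1.4) also apply. Section 8 contains our conclusions. Two estimates are left to the appendices.

## 2. Color-Coulomb Potential and Flux Tension

Consider a periodic cubic lattice of side $L\ge3$ and unit spacing. The Coulomb hamiltonian of [1] is the gauge-fixed form of the Kogut-Susskind hamiltonian [8]. We work with the latter, because it incorporates the identifications on the boundary of Λ. In units of $g_0^2/2$ it is

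$$H_{KS}=-\sum_l\Delta_l-\lambda W,\qquad W=\sum_p n^{-1}\mathrm{Re\,tr}\,U_p,\qquad \lambda=4n\,g_0^{-4}. \tag{2.1}$$

Here $\Delta_l=\nabla_l^a\nabla_l^a$, and $\nabla^a_l$ generates $U_l\to e^{\epsilon t^a}U_l$, with $\mathrm{tr}\,t^at^b=-\delta^{ab}/2$. We put $C_F=(n^2-1)/2n$.

The vacuum is positive, $\Psi_0=e^S$, and defines the probability measure $d\mu=\Psi_0^2\,dU$. Let K be the maximum over U of the operator norm of the Hessian of S. We write a state of the pair as $\Phi\Psi_0$, where Φ is an $n\times n$ matrix, and use the inner product of $L^2(\mu)$ with $|\Phi|^2=n^{-1}\mathrm{tr}\,\Phi^\dagger\Phi$. Gauss's law for a quark at x and an antiquark at y defines the space

$$\mathcal H_{xy}=\{\Phi:\ \Phi(U^h)=h_x^\dagger\Phi(U)h_y\}, \tag{2.2}$$

where $(U^h)_{zz'}=h_z^\dagger U_{zz'}h_{z'}$. For link weights $w_l\ge0$, let

$$H_w=-\sum_l w_l\,(\Delta_l+2\nabla_lS\cdot\nabla_l),\qquad (\Phi,H_w\Phi)=\sum_lw_l\int d\mu\,|\nabla_l\Phi|^2 . \tag{2.3}$$

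The operator H obtained for $w=1$ is $H_{KS}$ minus the vacuum energy. Thus $H_w$ measures the excitation energy, weighted link by link. We call $E_w(x,y)$ the bottom of its spectrum in $\mathcal H_{xy}$. For $w=1$ this is the static potential $E(y-x)$.

A *gauge fixing* is a measurable assignment $U\to g(U)$ of a gauge transformation such that, for all x and y,

$$\Phi_{xy}(U)\equiv g_x(U)\,g_y(U)^\dagger\ \in\ \mathcal H_{xy}. \tag{2.4}$$

In the minimal Coulomb gauge of [1], $g(U)$ is an absolute minimum of

$$I(U^g)=\tfrac12\sum_{(zz')}|g_z-U_{zz'}g_{z'}|^2, \tag{2.5}$$

with ties broken in any gauge-covariant way. On Λ the state $\Phi_{xy}\Psi_0$ is then the vacuum times a color singlet, which is the trial state of [1] and [4]. The color-Coulomb potential at time resolution t is

$$V_t(x,y)=-t^{-1}\ln\,(\Phi_{xy},e^{-tH}\Phi_{xy}). \tag{2.6}$$

The matrix element is the correlator of two time-like Wilson lines of length t which is used in [5–7]. As t decreases to 0, $V_t$ increases to the mean energy $V_0=(\Phi_{xy},H\Phi_{xy})\le\infty$. We write $V_t(r)$ for the average of $V_t(x,x+r)$ over x. Inequality (1.2) comes from $V_t\ge E$.

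To describe large distances, fix the coupling and take lattices of side $L_j$ and integer lengths $N_j$, with $N_j\to\infty$ and $L_j/N_j\to\infty$. For $Q\subset\mathbb R^3$, let $1_Q$ be the weight which is 1 on links whose midpoint lies in Q (modulo L) and 0 on the others.

A continuous function $\sigma_\perp(\nu)\ge0$ on the unit sphere is a *flux tension* if it has the following property. Let $x,y\in\mathbb Z^3$, let $\Sigma=\{z:\alpha\le\nu\cdot z\le\beta\}$ be a slab with $\nu\cdot x<\alpha<\beta<\nu\cdot y$, and let $0<\eta<1$. Then there is a ball B for which

$$\liminf_j\,N_j^{-1}E_w(N_jx,N_jy)\ \ge\ (\beta-\alpha)\,\sigma_\perp(\nu),\qquad w=\eta+1_{N_j(\Sigma\cap B)} . \tag{2.7}$$

The small weight η makes it unprofitable for the flux to go around the edge of the large disk $\Sigma\cap B$. No gauge fixing enters this definition.

**Main inequality.** *Choose any gauge fixing on each lattice, and times $t_j\ge0$ with*

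$$t_j\,(N_j+K_j)\to0 . \tag{2.8}$$

*Let $\sigma_c$ be any continuous function on the unit sphere such that*

$$\limsup_j\,N_j^{-1}V_{t_j}(N_jr)\ \le\ v(r)\equiv|r|\,\sigma_c(\hat r)\qquad\text{for all } r\in\mathbb Z^3 . \tag{2.9}$$

*Then $\bar\sigma_c\ge(\pi^2/4)\,\bar\sigma_\perp$ for every flux tension $\sigma_\perp$.*

Remarks: 1. The potential is not assumed to be linear. The statement is that it cannot lie below any linear potential whose mean slope is less than $(\pi^2/4)\bar\sigma_\perp$. If it has no linear majorant we put $\bar\sigma_c=\infty$.

2. The choice $t_j=0$ always satisfies (2.8). If K is bounded uniformly in the volume, as we show at strong coupling, (2.8) says only that t is short compared with the inverse energy of the string. The volume may then grow as fast as one likes.

## 3. Distribution of the Coulomb Energy in Space

We need a local energy which is finite even when $g(U)$ is discontinuous. For $s>0$ put $f_s(X)=X/(1+sX)$ and

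$$\mathcal E_s(w;x,y)\equiv(\Phi_{xy},f_s(H_w)\Phi_{xy})=\min_\chi\,\big[(\chi,H_w\chi)+s^{-1}\|\Phi_{xy}-\chi\|^2\big]. \tag{3.1}$$

The second form follows from the spectral theorem. Since $f_t(X)\le(1-e^{-tX})/t$ and $1-c\le-\ln c$, we have

$$\mathcal E_s(1;x,y)\le V_t(x,y)\qquad\text{for } s\ge t. \tag{3.2}$$

The quantity $\mathcal E_s$ has three properties.

(a) *For fixed s and w, there are vectors $k_x$ in a Hilbert space with*

$$\mathcal E_s(w;x,y)=\|k_x-k_y\|^2 . \tag{3.3}$$

Proof: The form (2.3) is a Dirichlet form, so $(1+sH_w)^{-1}$ is a symmetric Markov operator, which acts on each matrix element separately. Let $d\Pi(U,U')$ be the associated symmetric probability measure, whose marginals are μ. Because $f_s(X)=s^{-1}[1-(1+sX)^{-1}]$,

$$\mathcal E_s(w;x,y)=(2s)^{-1}\int d\Pi\ |g_xg_y^\dagger-g'_xg_y'^\dagger|^2=(2s)^{-1}\int d\Pi\ |g_x'^\dagger g_x-g_y'^\dagger g_y|^2 ,$$

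where $g=g(U)$ and $g'=g(U')$. Take $k_x=(2s)^{-1/2}g_x'^\dagger g_x\in L^2(\Pi)$. (The relative gauge transformation $g'^\dagger g$ was used to study the Coulomb potential in [9].)

(b) *If $w^1+\dots+w^m\le1$ and $s\ge mt$, then*

$$\sum_i\mathcal E_s(w^i;x,y)\le V_t(x,y). \tag{3.4}$$

Proof: In each term use as trial function in (3.1) the minimizer for $\mathcal E_{s/m}(1;x,y)$. The sum is then at most $\mathcal E_{s/m}(1;x,y)$, and (3.2) applies.

(c) *If $0\le w^i\le1$, and $w=w^1+\dots+w^m$ is positive on every link, then*

$$\sum_i\mathcal E_s(w^i;x,y)\ \ge\ \frac{E_w(x,y)}{1+2smK+sE_w(x,y)} . \tag{3.5}$$

Proof: Let $A_k=-\Delta_k-2\nabla_kS\cdot\nabla_k$. For any links k and l,

$$\nabla_l^aA_k\chi=A_k\nabla_l^a\chi-2(\nabla_k^b\nabla_l^aS)\,\nabla_k^b\chi .$$

For $k=l$ the commutator terms cancel by antisymmetry of the structure constants. Write $H_i=H_{w^i}$, and let $S^{ab}_{lk}$ be the Hessian. Integration by parts gives Bochner's formula,

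$$\mathrm{Re}\,(H_i\chi,H_{i'}\chi)=\int d\mu\sum_{l,k}w^i_lw^{i'}_k\Big[\,|\nabla_k\nabla_l\chi|^2-2S^{ab}_{lk}\,\mathrm{Re}\langle\nabla^a_l\chi,\nabla^b_k\chi\rangle\Big].$$

The right side is at least $-K(\chi,(H_i+H_{i'})\chi)$. Summing over $i\ne i'$, we find

$$\sum_i\|H_i\chi\|^2\le\|H_w\chi\|^2+2mK\,(\chi,H_w\chi). \tag{3.6}$$

Put $\Phi=\Phi_{xy}$. Completion of the square in the spectral representation of $H_i$ gives

$$(\Phi,f_s(H_i)\Phi)\ge2\,\mathrm{Re}(\Phi,H_i\chi)-(\chi,H_i\chi)-s\|H_i\chi\|^2 .$$

We sum over i, use (3.6), and choose $\chi=(1+2smK+sH_w)^{-1}\Phi$. This function has two square-integrable derivatives because $H_w$ is elliptic. The result is

$$\sum_i\mathcal E_s(w^i;x,y)\ge\big(\Phi,\ H_w(1+2smK+sH_w)^{-1}\Phi\big).$$

As Φ is a unit vector of $\mathcal H_{xy}$, (3.5) follows. (For $K=0$ this is the subadditivity property of [10].)

## 4. Sharp Inequality for the Energy on the Midplane

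Let f be a function on $\mathbb R^3$ with values in a Hilbert space. It may be thought of as the field of one charge. For a dipole of separation r, define the total energy and the energy on the midplane by

$$v_f(r)=\int d^3x\,\|f(x+r)-f(x)\|^2,\qquad p_f(r)=\int_{z\perp r}d^2z\,\|f(z+\tfrac r2)-f(z-\tfrac r2)\|^2 . \tag{4.1}$$

*If f is smooth, and f and ∇f are square integrable, then*

$$\int\frac{d^3r}{|r|^4}\,v_f(r)\ \ge\ \frac{\pi^2}{4}\int\frac{d^3r}{|r|^3}\,p_f(r). \tag{4.2}$$

Proof: It is enough to treat scalar f. Both sides are rotation-invariant quadratic forms, so we may also suppose that f has a definite angular momentum ℓ. From $\int d^3r\,|r|^{-4}\,2(1-\cos k\cdot r)=2\pi^2|k|$, the left side is $2\pi^2(f,|\nabla|f)$.

On the right put $x=z+r/2$ and $y=z-r/2$, so that $\delta(\hat r\cdot z)=2|r|\,\delta(|x|^2-|y|^2)$. In polar coordinates,

$$\int\frac{d^3r}{|r|^3}\,p_f(r)=\int_0^\infty\rho\,d\rho\int_{S^2}\!\int_{S^2}d\xi\,d\xi'\ \frac{|f(\rho\xi)-f(\rho\xi')|^2}{|\xi-\xi'|^2}=4\pi h_\ell\int d^3x\,\frac{|f|^2}{|x|}. \tag{4.3}$$

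Here $h_\ell=1+\frac12+\dots+\frac1\ell$ and $h_0=0$. We have used the Funk-Hecke formula and $\int_{-1}^1dc\,[1-P_\ell(c)]/(1-c)=2h_\ell$.

Herbst's inequality [11] states that in d dimensions

$$(f,|\nabla|f)\ \ge\ 2\,\frac{\Gamma(\frac{d+1}4)^2}{\Gamma(\frac{d-1}4)^2}\int d^dx\,\frac{|f|^2}{|x|} .$$

The Fourier transform acts on the radial factor F of $F(|x|)\,|x|^\ell Y_\ell$ as it does on a radial function in $3+2\ell$ dimensions. Therefore

$$(f,|\nabla|f)\ge\kappa_\ell\int d^3x\,\frac{|f|^2}{|x|},\qquad\kappa_\ell=2\,\frac{\Gamma(\frac\ell2+1)^2}{\Gamma(\frac\ell2+\frac12)^2}. \tag{4.4}$$

It remains to verify that $\kappa_\ell\ge(\pi/2)h_\ell$. This is trivial for $\ell=0$, and it is an equality for $\ell=1$. For $\ell=2$ it reads $8/\pi\ge3\pi/4$, which is true. For $\ell\ge3$, log-convexity of Γ gives $\kappa_\ell\ge\ell$. Moreover $\ell\ge(\pi/2)h_\ell$ holds at $\ell=3$, since $3>11\pi/12$, and for larger ℓ by induction. This proves (4.2).

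For a confining field both sides of (4.2) diverge logarithmically. The following cut-off form is derived from it in Appendix A. *Let Ω be measurable and polynomially bounded, with $v_\Omega(r)\le C(1+|r|)$. Then as $R\to\infty$,*

$$\frac{\pi^2}4\int_{1<|r|<R}\frac{d^3r}{|r|^3}\,p_\Omega(r)\ \le\ \int_{1<|r|<R}\frac{d^3r}{|r|^4}\,v_\Omega(r)+O\big(\sqrt{\ln R}\,\big). \tag{4.5}$$

## 5. Determination of the Bound on the Coulomb String Tension

We now prove the main inequality.

Step 1. Large-distance limit.

By (2.8) there are $s_j>0$ with $t_j/s_j\to0$ and $s_j(N_j+K_j)\to0$. Let $Q_c=c+[0,1)^3$ for $c\in\mathbb Z^3$. For $x,y\in\mathbb Z^3$ define the average over lattice translations

$$e_j(x,y)=N_j^{-1}L_j^{-3}\sum_z\mathcal E_{s_j}\big(1_{z+N_jQ_0};\ z+N_jx,\ z+N_jy\big). \tag{5.1}$$

Then $e_j(x-c,y-c)$ is the same average with $Q_c$ in place of $Q_0$.

By (3.4) and (2.9), the sequence $e_j(x,y)$ is bounded for each x and y. We pass to a subsequence on which it converges, for all x and y, to a limit $e(x,y)$. A symmetric function that vanishes on the diagonal is a squared Hilbert-space distance exactly when the matrix $e(x,0)+e(y,0)-e(x,y)$ is positive semidefinite [12]. This condition survives averages and limits. By (3.3) there is therefore a Hilbert-space valued function ω on $\mathbb Z^3$ with

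$$e(x,y)=\|\omega(x)-\omega(y)\|^2 . \tag{5.2}$$

Any finite set of cells $N_jQ_c$ is disjoint on the torus for large j, so (3.4) gives

$$\sum_ce(x-c,y-c)\le v(y-x). \tag{5.3}$$

Next let Σ, η and B be as in (2.7). We apply (3.5) to the weights $1_{N_jQ_c}$ of the finitely many cells that meet $\Sigma\cap B$, together with the constant weight η. Their sum dominates the weight in (2.7). The right side of (3.5) increases with $E_w$, the number m is fixed, and $s_j(N_j+K_j)\to0$. So after division by $N_j$, the right side has lower limit at least $(\beta-\alpha)\sigma_\perp(\nu)$.

The constant weight contributes $\mathcal E_s(\eta)=\eta\,\mathcal E_{\eta s}(1)$, which by (3.2) is at most $\eta V_{t_j}$ for large j. We average over translations, let $j\to\infty$, and then let $\eta\to0$. This gives

$$\sum_{c:\ Q_c\cap\Sigma\ne\emptyset}e(x-c,y-c)\ \ge\ (\beta-\alpha)\,\sigma_\perp(\nu). \tag{5.4}$$

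Step 2. Passage to a field on $\mathbb R^3$.

Fix $b>2$. Let $\Omega(x)$ be the function $\xi\to\omega(\lfloor x+b\xi\rfloor)$ on the unit sphere, regarded as a vector in $L^2(d\xi/4\pi)$. The integer part is taken in each component. By (5.3), Ω is polynomially bounded. Writing $x=\theta-c$ with $\theta\in Q_0$, we obtain from (5.3)

$$v_\Omega(r)=\int_{Q_0}d^3\theta\sum_ce\big(-c,\lfloor\theta+r\rfloor-c\big)\le\int_{Q_0}d^3\theta\ v(\lfloor\theta+r\rfloor). \tag{5.5}$$

This is at most $C(1+|r|)$. At large r it equals $|r|\,[\sigma_c(\hat r)+o(1)]$, uniformly in direction.

The component of $b\xi$ along any axis is uniformly distributed on $[-b,b]$. The midplane integral is thus an average over a slab,

$$p_\Omega(r)=\frac1{2b}\int_{Q_0}d^3\theta\sum_{c:\ |\hat r\cdot(c-\theta)-|r|/2|\le b}e\big(-c,\lfloor\theta+r\rfloor-c\big).$$

A cell has diameter less than 2. The sum therefore includes every cell that meets the slab $|\hat r\cdot(z-\theta)-|r|/2|\le b-2$. For $|r|>2b$ this slab lies strictly between 0 and $\lfloor\theta+r\rfloor$. By (5.4),

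$$p_\Omega(r)\ge(1-2/b)\,\sigma_\perp(\hat r)\qquad\text{for }|r|>2b. \tag{5.6}$$

Step 3. Comparison of the logarithms.

We insert (5.5) and (5.6) in (4.5), divide by $4\pi\ln R$, and let $R\to\infty$. This gives $(\pi^2/4)(1-2/b)\,\bar\sigma_\perp\le\bar\sigma_c$. Since b is arbitrary, the main inequality is proved.

Remarks: 1. No larger constant follows from (5.2)–(5.4). For constant $\sigma_\perp=\sigma$, consider

$$\Omega(x)=\nabla u(x),\qquad u(x)=(\sigma/4\pi)^{1/2}\ln|x| . \tag{5.7}$$

This is the static field (1.1) with $u(k)\propto k^{-3}$. The energy density of the pair at z is

$$|\Omega(x-z)-\Omega(y-z)|^2=\frac{\sigma}{4\pi}\,\frac{|x-y|^2}{|z-x|^2\,|z-y|^2}, \tag{5.8}$$

and its integral over z is $(\pi^2/4)\,\sigma|x-y|$. Inversion about y turns its integral over a surface into $(\sigma/4\pi)\int dA'/|z'-x'|^2$. This is at least σ for every surface that separates x from y, whether plane or not. Restricting z to $Q_0$ gives a function ω that obeys (5.2)–(5.4) with $\sigma_c=(\pi^2/4)\sigma$. We do not claim that any gauge fixing attains this value.

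2. A power-law profile of this kind was found in a variational approximation by Bowman and Szczepaniak [13], and the profile has been studied on the lattice [14]. Here it appears as the solution of a minimum problem, with its coefficient fixed by the flux tension.

3. For a maximal-tree gauge, $V_0(x,y)$ is $C_F$ times the distance from x to y along the tree. Our argument is a relative of the known fact that a spanning tree of a grid must stretch distances [15].

## 6. Flux Tension at Strong Coupling

Let $d_w(x,y)$ be the least value of $\sum_{l\in\gamma}w_l$ over lattice paths γ from x to y. The Wilson line along a self-avoiding path γ is a unit vector of $\mathcal H_{xy}$, with $|\nabla_l\Phi|^2=C_F$ on γ and 0 elsewhere. Hence $E_w\le C_F\,d_w$ at every coupling. In Appendix B we prove the converse at strong coupling. *If*

$$\epsilon\equiv32\,n^4\lambda=128\,n^5g_0^{-4}<\tfrac12, \tag{6.1}$$

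*then for every L and all positive weights,*

$$K\le\epsilon,\qquad(1-\epsilon)\,C_F\,d_w(x,y)\le E_w(x,y)\le C_F\,d_w(x,y). \tag{6.2}$$

Take w as in (2.7), with B a large ball of radius D about x. A path that leaves $N_jB$ has weight at least $\eta N_jD$. A path that stays inside must cross the slab. Each step changes $\nu\cdot z$ by at most $|\nu|_\infty=\max_i|\nu_i|$, so such a path has weight at least $N_j(\beta-\alpha)/|\nu|_\infty-2$. On choosing D large, we see that

$$\sigma_\perp(\nu)=(1-\epsilon)\,C_F/|\nu|_\infty \tag{6.3}$$

is a flux tension. Projection of the sphere onto a cube gives

$$\int\frac{d\nu}{4\pi}\,\frac1{|\nu|_\infty}=\frac6\pi\int_0^1\!\!\int_0^1\frac{dp\,dq}{1+p^2+q^2}=\frac6\pi\int_0^{\pi/4}d\theta\,\ln(1+\sec^2\theta)\ >\ \frac{12}{\pi^2}. \tag{6.4}$$

For the last step, note that the integrand is convex, so the midpoint rule gives a lower bound. With four intervals its values exceed 0.6979, 0.7381, 0.8266 and 0.9833, whose sum exceeds $32/\pi^2$.

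By (6.2) with $w=1$, the physical string tension in the direction ν is at most $C_F\sum_i|\nu_i|$. Thus $\bar\sigma\le\frac32C_F$. We conclude that for any gauge fixing, and any times with $t_jN_j\to0$,

$$\bar\sigma_c\ \ge\ 3(1-\epsilon)\,C_F\ \ge\ 2(1-\epsilon)\,\bar\sigma, \tag{6.5}$$

which is (1.4).

## 7. Coulomb State at the Boundary of the Fundamental Modular Region

*In the minimal Coulomb gauge, for every $n\ge2$, $L\ge3$, $x\ne y$ and every coupling, there is a constant $C>0$ such that for small t*

$$V_t(x,y)\ge C\,t^{-1/2}. \tag{7.1}$$

*In particular $V_0(x,y)=\infty$.* The constant may depend on L.

Proof: Let $U^\circ$ equal $\mathrm{diag}(-1,-1,1,\dots,1)$ on the links from $z_i=L-1$ to $z_i=0$, for $i=1,2$, and equal 1 on all other links. We normalize gauge transformations to be 1 at the origin.

For this configuration, (2.5) is the quadratic form of the lattice laplacian. The first two rows of g are antiperiodic in directions 1 and 2, and the other rows are periodic. Each row has fixed norm. So I is least when the first two rows lie in the lowest antiperiodic eigenspace and the others are constant. This means $g=\mathrm{diag}(q,1,\dots,1)$, where $q\in SU(2)$ is a unit quaternion of the form

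$$q=\cos\theta\cos\phi+a\sin\theta\cos\phi+b\cos\theta\sin\phi+c\sin\theta\sin\phi, \tag{7.2}$$

with $\theta=\pi z_1/L$ and $\phi=\pi z_2/L$. For $L\ge3$, the condition $|q|=1$ at the sites implies it for all θ and φ. It requires that a and b be imaginary unit quaternions, and that c be a unit quaternion orthogonal to both, with $\mathrm{Re}\,c=-a\cdot b$. Call this set of minima $\mathcal M$. For $a=\mathbf i$ and $b=\mathbf j$ it has exactly two points $g^\pm$, given by $c=\pm\mathbf k$, that is, by

$$q^+=e^{\theta\mathbf i}e^{\phi\mathbf j},\qquad q^-=e^{\phi\mathbf j}e^{\theta\mathbf i}. \tag{7.3}$$

Now let $U_l=e^{\zeta X_l}U^\circ_l$, with $X_l$ in the Lie algebra and ζ small and positive. Then I changes by $\zeta J_X(g)+O(\zeta^2)$, where

$$J_X(g)=-n^{-1}\sum_{l=(zz')}\mathrm{Re\,tr}\,(X_lU^\circ_lg_{z'}g_z^\dagger).$$

By compactness, when $\zeta\to0$ and X converges, the minima of I accumulate only at minima of $J_X$ on $\mathcal M$.

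Let $X^0$ be $-\mathbf i$ on the link $(0,e_1)$, $-\mathbf j$ on $(0,e_2)$, and zero elsewhere. On $\mathcal M$, $J_{X^0}$ is a positive multiple of $-(\mathbf i\cdot a+\mathbf j\cdot b)$, so its minima are exactly $g^\pm$. On the link $(e_2,e_1+e_2)$ the imaginary part of $q_{z'}q_z^\dagger$ is different for $q^+$ and $q^-$. A small change of X on that link therefore favors either point, according to its sign.

Take a small ball of X about $X^0$, and then ζ small. We obtain a coordinate ball O of configurations in which every absolute minimum is close to $g^+$ or to $g^-$. Each alternative holds on a non-empty open subset of O.

We may choose the axes and the origin so that $x_1=0$, $y_1\ne0$ and $y_2=1$. Then $g_x^+=g_x^-$ and $g_y^+\ne g_y^-$. So on O the values of $\Phi_{xy}$ lie in two separated sets. Let ψ be a Lipschitz function with values in $[0,1]$ that is 0 on one set and 1 on the other. Then $F=\psi(\Phi_{xy})$ is a non-constant indicator function on O. Replacing the trial function in (3.1) by its image under ψ, we find from (3.2)

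$$V_t(x,y)\ge C'\inf_{0\le\chi\le1}\int_OdU\,\big[\,|\nabla\chi|^2+t^{-1}(\chi-F)^2\,\big].$$

If χ lies outside a fixed small $L^2$ neighborhood of F, the integral is at least a constant times $1/t$. Otherwise we argue as in [16]. The integrand is at least $2t^{-1/2}|\nabla\Theta(\chi)|$, where $\Theta'(\chi)=\min(\chi,1-\chi)$. Since $\Theta(\chi)$ is close to the non-constant function $\Theta(F)$, the $L^1$ Poincaré inequality on O bounds $\int|\nabla\Theta(\chi)|$ away from zero. This proves (7.1).

Remarks: 1. The identifications on the boundary of Λ were studied by van Baal [17], and the effect of Gribov copies on the dressing of a quark was discussed in [18]. Eigenfunctions of the hamiltonian respect these identifications, as noted in [1]. Equation (7.1) shows that the Coulomb trial state does not.

2. Where the minimum is unique and non-degenerate, the derivative of $g(U)$ is given by $M^{-1}$. The integral of $|\nabla\Phi_{xy}|^2$ over this set gives the familiar kernel $\langle M^{-1}(-\nabla^2)M^{-1}\rangle$. The kernel omits the jumps. So for the kernel alone, neither (1.2) nor (1.3) is established by a variational argument.

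3. The omission can matter. In compact U(1) theory with minimizing function $\sum_lA_l^2$, where $|A_l|\le\pi$, one has $M=-\nabla^2$. The kernel is then the bounded lattice Coulomb potential, although at $\lambda=0$ the static potential is linear.

## 8. Conclusion

We have shown that the energy of a static color-Coulomb field exceeds the cost of transporting its flux by a factor of at least $\pi^2/4$. The derivation uses the exact vacuum and requires neither the horizon condition nor a mean-field approximation. At strong coupling it improves (1.2) by a factor that approaches 2, so that there no gauge fixing can saturate (1.2). At any coupling it improves on the direction average of (1.2) as soon as $\bar\sigma_\perp>(4/\pi^2)\bar\sigma$.

If $\sigma_\perp=\sigma$ in the scaling region, the bound is $\sigma_c/\sigma\ge2.46$ for every n. Correlators of time-like links have given about 3 for SU(2) [5] and about 4 for SU(3) [6]. The estimate $2.0\pm0.4$ of [7] lies somewhat below the bound. It is obtained at finite separation, after a short-time term is removed from the correlator, so it does not refer directly to (2.6). The values 2.2 and 1.6 found from the kernel [19] are not constrained, for the reason given in sect. 7.

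Two questions are left open. One is to prove that $\sigma_\perp=\sigma$ at weak coupling. The other is to bound $V_t$ from above in the minimal Coulomb gauge, for our results do not exclude a growth faster than linear, such as was found in [1].

## Appendix A: Cut-off Form of the Midplane Inequality

Let $P_R(f)=\int_{1<|r|<R}d^3r\,|r|^{-3}p_f(r)$. Its square root is a seminorm. Let $G_\rho=\exp(\rho^2\nabla^2)$ be convolution with a Gaussian. Both $(1-G_\rho)\Omega$ and $\nabla G_\rho\Omega$ are superpositions of differences of translates of Ω. Minkowski's inequality and $v_\Omega\le C(1+|r|)$ therefore give, for $\rho\ge\frac12$,

$$\|(1-G_\rho)\Omega\|_2^2\le C\rho,\qquad\|\nabla G_\rho\Omega\|_2^2\le C/\rho. \tag{A.1}$$

Here and below, C denotes constants independent of R. We write $\Omega=f_1+f_2+f_3$, with

$$f_1=(1-G_1)\Omega,\qquad f_2=(G_1-G_R)\Omega,\qquad f_3=G_R\Omega .$$

Step 1. Short wavelengths.

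The change of variables that led to (4.3) gives

$$P_R(f_1)\le4\int d^3x\,\|f_1(x)\|^2\int_{|x-y|>1}d^3y\ \frac{2\,\delta(|x|^2-|y|^2)}{|x-y|^2}.$$

The inner integral is $2\pi|x|^{-1}\ln(2|x|)$ for $|x|>\frac12$, and zero otherwise. It is bounded, so $P_R(f_1)\le C$ by (A.1).

Step 2. Long wavelengths.

With $\rho=R/\sqrt2$, Jensen's inequality gives $\|\nabla f_3\|^2\le G_\rho\|\nabla G_\rho\Omega\|^2$ at each point. The integral of the Gaussian over any plane is at most $C/R$. By (A.1), the integral of $\|\nabla f_3\|^2$ over any plane is then at most $C/R^2$. Hence $p_{f_3}(r)\le C|r|^2/R^2$, and $P_R(f_3)\le C$.

Step 3. Intermediate wavelengths.

The function $f_2$ satisfies the hypotheses of (4.2). The Fourier multiplier of $G_1-G_R$ lies between 0 and 1, so $v_{f_2}\le v_\Omega$. By (A.1) we also have $v_{f_2}(r)\le C\min(|r|^2,R)$, which we use for $|r|<1$ and $|r|>R$. Thus

$$\frac{\pi^2}4P_R(f_2)\le\int_{1<|r|<R}\frac{d^3r}{|r|^4}\,v_\Omega(r)+C. \tag{A.2}$$

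The right side is $O(\ln R)$. The triangle inequality for $P_R^{1/2}$ now gives (4.5).

## Appendix B: Vacuum and Flux Energy at Strong Coupling

We use the method of Kirkwood and Thomas, in the fixed-point form of Datta and Kennedy [20].

Step 1. Norms.

Let $\tau=(\tau_l)$ assign an irreducible representation to each link. Let $c_l(\tau)$ be the Casimir of $\tau_l$, and put $c(\tau)=\sum_lc_l(\tau)$. If $\tau_l$ is non-trivial then $c_l\ge C_F$.

Expand a scalar function as $f=\sum_\tau f_\tau$, with $f_\tau(U)=\mathrm{tr}[F_\tau\,\tau(U)]$. Let $\|f_\tau\|$ be the trace norm of $F_\tau$, and $\|f\|=\sum_\tau\|f_\tau\|$. This is the norm of the Fourier algebra [21]. It is finite for smooth f, and satisfies $|f|\le\|f\|$ and $\|ff'\|\le\|f\|\,\|f'\|$. A generator of $\tau_l$ has norm at most $c_l^{1/2}\le c_l/C_F^{1/2}$. Since $(n^2-1)/C_F=2n$,

$$\|\nabla_lf_\tau\cdot\nabla_lf'_{\tau'}\|\le2n\,c_l(\tau)\,c_l(\tau')\,\|f_\tau\|\,\|f'_{\tau'}\|. \tag{B.1}$$

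On real functions modulo constants we use the norm

$$\|S\|_*=\max_l\sum_{\tau:\ \tau_l\ne1}c(\tau)\,\|S_\tau\| . \tag{B.2}$$

Step 2. Construction of the vacuum.

Let $\mathcal G$ remove the constant term of a function and divide each other component by $c(\tau)$. Then $e^S$ is an eigenfunction of (2.1) if

$$S=\mathcal G\,(\lambda W+\nabla S\cdot\nabla S). \tag{B.3}$$

A plaquette trace is a sum of $n^4$ products of matrix elements, each of norm at most 1, and a link lies in four plaquettes. So $\|\mathcal GW\|_*\le4n^3$.

A component of $\nabla S_\tau\cdot\nabla S'_{\tau'}$ can be non-trivial on the link l only if τ or τ′ is. By (B.1), the terms with $\tau_l\ne1$ have total norm at most

$$2n\sum_{\tau:\ \tau_l\ne1}\|S_\tau\|\sum_kc_k(\tau)\sum_{\tau'}c_k(\tau')\|S'_{\tau'}\|\le2n\,\|S\|_*\|S'\|_* .$$

The terms with $\tau'_l\ne1$ obey the same bound. Hence $\|\mathcal G(\nabla S\cdot\nabla S')\|_*\le4n\|S\|_*\|S'\|_*$.

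Put $\delta=8n^3\lambda$, so that $\epsilon=4n\delta$. On the ball $\|S\|_*\le\delta$, the right side of (B.3) has norm at most $\delta/2+\epsilon\delta\le\delta$, and Lipschitz constant $2\epsilon<1$. So (B.3) has a solution in this ball, and it is twice continuously differentiable. The eigenfunction $e^S$ is positive, and is therefore the vacuum.

For a tangent vector $X=(X_l)$, the Cauchy-Schwarz inequality gives

$$|S^{ab}_{lk}X^a_lX^b_k|\le\sum_\tau\|S_\tau\|\Big(\sum_lc_l^{1/2}|X_l|\Big)^2\le\sum_\tau c(\tau)\|S_\tau\|\sum_{l:\ \tau_l\ne1}|X_l|^2\le\delta\,|X|^2 .$$

Thus $K\le\delta\le\epsilon$.

Step 3. Lower bound on $E_w$.

Let $\Phi\in\mathcal H_{xy}$ be an eigenfunction of $H_w$ with eigenvalue $E_w(x,y)$. It is smooth, because $H_w$ is elliptic. Each component $\Phi_\tau$ also belongs to $\mathcal H_{xy}$.

Suppose that the links with $\tau_l\ne1$ do not connect x to y. Make a gauge transformation by a non-trivial center element on the sites which they connect to x. This leaves all these links unchanged, but by (2.2) it multiplies $\Phi_\tau$ by a phase different from 1. So $\Phi_\tau=0$. Every non-zero component therefore has $\sum_lw_lc_l(\tau)\ge C_Fd_w(x,y)$.

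Let φ be a non-zero matrix element of Φ. By (B.1), $\|2\nabla_lS\cdot\nabla_l\varphi\|\le\epsilon\sum_\tau c_l(\tau)\|\varphi_\tau\|$. It follows that

$$E_w\|\varphi\|=\|H_w\varphi\|\ge(1-\epsilon)\sum_\tau\sum_lw_lc_l(\tau)\,\|\varphi_\tau\|\ge(1-\epsilon)\,C_F\,d_w(x,y)\,\|\varphi\| ,$$

which completes the proof of (6.2).
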